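\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\TERP}{TERP}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A uniform bound along the Euler field]
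{$tt^*$ geometry for singularities: a uniform bound of optimal order
along the Euler field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a semiuniversal unfolding of an isolated hypersurface singularity
in $n+1$ variables. Hertling conjectured, and Hertling and Sevenheck proved,
that for each parameter $t$ the $(TERP)$-structure of $rF_t$ is pure and
polarized if $|r|$ is large. We show that this holds as soon as the critical
values of $rF_t$ have distance more than $120n+300$ from the boundary of the
rescaled Milnor disc. This bound does not depend on $t$, on the Milnor number
or on the singularity, and examples show that it is optimal up to an absolute
factor. In particular, one time for the Euler flow works on a whole
neighborhood of the singularity in the base space. The exact time is a
continuous plurisubharmonic function of $t$.
\end{abstract}

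\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\noindent
In 2002 Hertling \cite{He} constructed the $tt^*$ geometry of Cecotti and Vafa
\cite{CV1} for the unfoldings of all isolated hypersurface singularities.
It degenerates along a real analytic subvariety $R$ of the base space, and
its hermitian metric can be indefinite. He conjectured that both defects
disappear if one follows the real Euler field $E+\ov E$ long enough.
This paper determines, up to an absolute constant, how long that takes in the
worst case.

We first fix the situation. Let $f:(\C^{n+1},0)\to(\C,0)$, $n\geq1$, have an
isolated singularity with Milnor number $\mu$.

\begin{definition}\label{t1.1}
A {\it good representative} (cf.\ \cite[ch.~2]{Lo}, \cite[8.1]{He}) of a
semiuniversal unfolding $F$ of $f$ consists of open balls
$B_\varepsilon\subset\C^{n+1}$ and $M\subset\C^\mu$ around $0$ and a disc
$\Delta=\{\tau\in\C\mid|\tau|<\eta\}$ with the following properties.

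(i) $F$ is holomorphic near $\ov B_\varepsilon\times M$. The set
$f^{-1}(0)\cap\ov B_\varepsilon-\{0\}$ is smooth and transversal to the
spheres around $0$.

(ii) For $t\in M$ and $\tau\in\ov\Delta$ the fiber
$F_t^{-1}(\tau)\cap\ov B_\varepsilon$ is smooth along
$\pa B_\varepsilon$ and transversal to it. For $\tau\in\pa\Delta$ it is smooth
everywhere.

(iii) The Kodaira--Spencer map of the family of functions
$F_t:\XX_t:=B_\varepsilon\cap F_t^{-1}(\Delta)\to\Delta$ is an isomorphism
on $M$.

\noindent
We define the continuous positive function
\[
d(t):=\eta-\max\{|u|\mid u\text{ is a critical value of }F_t:\XX_t\to\Delta\}.
\]
\end{definition}

Oscillating integrals attach to $F_t$ a $(TERP(w))$-structure $\TERP(F_t)$
of weight $w=n+1$ \cite[8.1]{He}. Its real structure extends it to a vector
bundle $\hat H\to\P^1$ \cite[lemma 2.14]{He}. As in \cite{HS}, it is called
{\it pure} if $\hat H$ is trivial, and {\it pure and polarized} if in addition
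the hermitian form $h$ on the global sections is positive definite.
The set $R$ consists of the points where purity fails.

For $r\in\C^*$ the structure $\TERP(rF_t)$ is the pull back of $\TERP(F_t)$ by
$z\mapsto z/r$. For real $\rho$, one arrives at $\TERP(e^\rho F_t)$ by
following $E+\ov E$ from $t$ for the time $\rho$. Here $M$ is extended along
the orbits of $E$, see \cite[remark 8.5, lemma 8.6]{He}.

Hertling proved his conjecture for $t$ in the $\mu$-constant stratum and,
with a result of Dubrovin \cite{Du}, for $t$ with $\mu$ different critical
values \cite[theorem 1.5]{He}. The general case is due to Hertling and
Sevenheck.

\begin{theorem}\label{t1.2}\cite[Corollary 11.4]{HS}
For each $t\in M$ there is a number $r(t)>0$ such that $\TERP(rF_t)$ is pure
and polarized for $|r|>r(t)$.
\end{theorem}

The conjecture has a second part, on the limits of the eigenvalues of the
endomorphism $\QQ$. For this see Sabbah \cite{Sab2} and Mochizuki \cite{Mo}.
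Sabbah \cite{Sab1} also showed that tame functions on affine manifolds need no
rescaling. But the deformations of a germ $f$ are in general not of this kind.

The proof of theorem \ref{t1.2} keeps $t$ fixed. It separates the critical
values and uses that the Stokes data are damped by the exponentials of the
rescaled differences of these values. So it gives no bound for $r(t)$ when
critical values approach one another, as they do near $t=0$ for $\mu\geq2$.
For each large $r$ one gets a positive definite metric on some neighborhood of
$0$ (this is used in \cite{DH}), but the neighborhood depends on $r$.
Our main result is an explicit bound which holds for all $t$ and all $f$.

\begin{theorem}\label{t1.3}
(a) For any good representative, any $t\in M$ and any $r\in\C^*$ with
\begin{equation}\label{1.1}
|r|\cdot d(t)>120\,n+300,
\end{equation}
the structure $\TERP(rF_t)$ is pure and polarized.

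(b) For each $n\geq8$ there are a singularity $f$ in $n+1$ variables and a good
representative with $d(0)=\frac{n+1}{100}$ such that $\TERP(f)$ is not pure.
\end{theorem}

So the smallest possible right hand side in \eqref{1.1} grows linearly in $n$.
We do not determine its exact value. The following is immediate from (a).

\begin{corollary}\label{t1.4}
Suppose that $M$ is so small that $d\geq\eta/2$. Then for every time
$\rho>\log\bigl((240n+600)/\eta\bigr)$ the flow of $E+\ov E$ maps the whole of
$M$ to a set which does not meet $R$ and on which $h$ is positive definite.
\end{corollary}

The uniformity has consequences for the shape of $R$. The exact time from
which on the orbit of $t$ is pure and polarized is
\begin{equation}\label{1.2}
b(t):=\inf\{\beta\in\R\mid \TERP(e^\rho F_t)
\text{ is pure and polarized for }\Re\rho>\beta\}.
\end{equation}

\begin{theorem}\label{t1.5}
(a) The function $b:M\to[-\infty,\infty)$ is continuous and plurisubharmonic
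(the constant $-\infty$ is allowed).

(b) The set $\{(t,\rho)\in M\times\C\mid\Re\rho>b(t)\}$ is pseudoconvex. It is a
connected component of the set where $\TERP(e^\rho F_t)$ is pure.

(c) If $f$ is neither simple nor simple elliptic, then $b$ is finite outside of
a pluripolar set. So then almost every orbit of $E+\ov E$ meets $R$.
\end{theorem}

The proof of theorem \ref{t1.3} (a) runs as follows. If $t$ is generic and
$\TERP(F_t)$ is not pure, then the Klein--Gordon equation $\pa\pb\psi=\psi$ has
a bounded solution $\psi\neq0$ on the $\tau$-plane, with values in the homology
bundle of the Milnor fibers (section \ref{s5.2}). Over $\Delta$ this bundle maps
to a variation of Hodge structures, which comes from a polynomial close to
$F_t$ (section \ref{s5.1}). Hodge theory makes a certain function built from
$\psi$ subharmonic, whereas the equation forces $\psi$ to decay away from the
critical values. Chapter \ref{s3} shows that these two facts are incompatible
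if $d(t)$ is large.

The main difficulty is that the polynomial has additional critical values. They
may lie anywhere in $\Delta$, and we have no bound for their number. So the
Ahlfors--Schwarz lemma gives no useful bound for the Higgs field. An integral
inequality in chapter \ref{s2} replaces it. Chapter \ref{s4} provides the passage
from generic $t$ to all $t$. The examples are in section \ref{s5.4}.

Several ideas have older sources. Wave equations with monodromy go back to
Sato, Miwa and Jimbo \cite{SMJ}. Cecotti and Vafa \cite{CV2} related them to the
$tt^*$-equations. The calculation in lemma \ref{t3.2} is the Bochner formula for
an exponentially twisted harmonic bundle, and such bundles are the basis of
\cite{Sab1}. Projective models of Milnor fibrations were used by Brieskorn
\cite{Br} and Scherk \cite{Sche}. Theorem \ref{t1.2} enters our proof for the
sign of $h$ and for the passage to nongeneric $t$.

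\section{Variations of Hodge structures on a disc}\label{s2}

\noindent
Section \ref{s2.1} fixes a class of variations of Hodge structures, and section
\ref{s2.2} describes them near their punctures. The estimates in section
\ref{s2.3} depend only on the weight, and not on the rank or on the punctures.

\subsection{Some notations}\label{s2.1}

We write $\Delta(\tau,r)$ for the open disc with center $\tau$ and radius $r$,
and $\pa,\pb$ for the derivatives by the coordinate on $\C$ and by its conjugate.
Integrals over discs are taken with respect to Lebesgue measure.
Let $\Delta=\Delta(0,\eta)$, let $\Sigma\subset\Delta$ be finite, and let
$m\geq1$.

\begin{definition}\label{t2.1}
A {\it nodal variation of weight $2m$} is a variation $(V,\nabla,S)$ of polarized
integral Hodge structures on $\Delta-\Sigma$ with Hodge types $(m+p,m-p)$,
$|p|\leq m$, such that the local monodromy at each point of $\Sigma$ is the
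reflection along a real vector $\delta$ with $S(\delta,\delta)\neq0$.
\end{definition}

Let $V_p$ be the Hodge bundle of type $(m+p,m-p)$ and $\Pi_p$ the projection to
it. We write $v_p=\Pi_pv$. The Hodge metric is $\langle\cdot,\cdot\rangle$,
with norm $\|\cdot\|$. The covariant derivatives along $\pa$ and $\pb$ split as
\begin{equation}\label{2.1}
\nabla'=D'+\theta,\qquad\nabla''=D''+\theta^*.
\end{equation}
Here $D$ is a metric connection which respects the $V_p$, the Higgs field
$\theta$ maps $V_p$ to $V_{p-1}$, its adjoint is $\theta^*$, and
\begin{equation}\label{2.2}
[D'',\theta]=0=[D',\theta^*]
\end{equation}
(e.g.\ \cite[lemma 3.2]{He}). We also use a second norm,
\begin{equation}\label{2.3}
|v|^2:=\sum_{p=-m}^m\nu_p\|v_p\|^2,\qquad\nu_p:=\binom{2m}{m+p}^{-1}.
\end{equation}
It satisfies $|v|\leq\|v\|\leq2^m|v|$.

\subsection{Behaviour at the punctures}\label{s2.2}

\begin{lemma}\label{t2.2}
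Let $V$ be a nodal variation and $u\in\Sigma$. Consider the vector $\delta$ at
$u$ as a two-valued flat section. For $\tau\to u$ the Hodge norms of all flat
sections are bounded, $\|\theta\|=O(|\tau-u|^{-1/2})$, and
\begin{equation}\label{2.4}
\|\Pi_p\delta\|=O(|\tau-u|^{|p|-1/2})\quad\text{for }p\neq0.
\end{equation}
\end{lemma}

{\it Proof.}
After the base change $s^2=\tau-u$ the monodromy is trivial. By Griffiths'
theorem on removable singularities \cite[(4.11)]{Sch}, the variation of
polarized Hodge structures extends to $s=0$. This gives the first two claims.

Let $T$ be the reflection and $F^p=\bigoplus_{q\geq p}V_q$. In a flat
trivialization $F^p(-s)=TF^p(s)$. So $T$ is an automorphism of the Hodge
structure at $s=0$. Its eigenspace $\C\delta$ is a real Hodge substructure of
rank one, and therefore lies in $V_0$. Thus $T$ is the identity on $F^p(0)$ for
$p\geq1$.

Call a holomorphic section $\omega$ invariant if $\omega(-s)=T\omega(s)$.
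By averaging, $F^p$ has for $p\geq1$ a frame of invariant sections.
We claim that $S(\delta,\omega)=O(s^{2p-1})$ for any invariant section $\omega$
of $F^p$. The function $S(\delta,\omega)$ is odd, and this settles the case $p=1$.
For $p\geq2$ the derivative $\omega'=\ddd\omega/\ddd s$ is a section of
$F^{p-1}$ with $T\omega'(0)=-\omega'(0)$. So $\omega'(0)=0$, and $\omega'/s$ is an
invariant section of $F^{p-1}$. The claim follows by induction and integration.

As $S$ pairs $F^p$ perfectly with $\bigoplus_{q\leq-p}V_q$, we obtain
\eqref{2.4} for negative indices. Complex conjugation gives the positive ones.
\hfill$\qed$

\subsection{An inequality of Hardy type}\label{s2.3}

For a $C^\infty$-section $\varphi$ of $V$ we write
$\|\nabla\varphi\|^2:=\|\nabla'\varphi\|^2+\|\nabla''\varphi\|^2$.

\begin{proposition}\label{t2.3}
Let $V$ be a nodal variation of weight $2m$ and
$\ov{\Delta(\tau,r)}\subset\Delta$. Let $\varphi(\sigma)$ be a bounded
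$C^\infty$-section of $V$, defined outside of $\Sigma$ in a neighborhood of this
closed disc, with $\|\varphi(\sigma)\|=O(|\sigma-\tau|^{2m+2})$. Then
\begin{equation}\label{2.5}
\int_{\Delta(\tau,r/2)}|\varphi|^2\leq
6r^2\int_{\Delta(\tau,r)}\Bigl(\frac r{|\sigma-\tau|}\Bigr)^{4m+2}
\|\nabla\varphi\|^2.
\end{equation}
\end{proposition}

{\it Proof.}
(I) Write $\varphi'=\nabla'\varphi$, $\varphi''=\nabla''\varphi$,
$g=\|\nabla\varphi\|$ and $k=4m+2$. For $-m<p\leq m$ put
$\gamma_p=\nu_p+\nu_{p-1}$ and
$j_p=\langle\theta\varphi_p,\varphi_{p-1}\rangle$. Define
\[
J:=-\sum_p\gamma_pj_p,\qquad
W:=\sum_p\gamma_p\bigl(\|\theta\varphi_p\|^2+\|\theta^*\varphi_{p-1}\|^2\bigr).
\]
By \eqref{2.1}, $D'\varphi_p=\varphi'_p-\theta\varphi_{p+1}$ and
$D''\varphi_p=\varphi''_p-\theta^*\varphi_{p-1}$. With \eqref{2.2} and
$j_{-m}=j_{m+1}=0$ this gives
\begin{align*}
\pa\|\varphi_p\|^2&=-j_{p+1}-j_p+\langle\varphi'_p,\varphi_p\rangle
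+\langle\varphi_p,\varphi''_p\rangle,\\
\pb j_p&=-\|\theta^*\varphi_{p-1}\|^2-\|\theta\varphi_p\|^2
+\langle\varphi''_p,\theta^*\varphi_{p-1}\rangle
+\langle\theta\varphi_p,\varphi'_{p-1}\rangle.
\end{align*}
Because of $\nu_p\leq1$ and $\gamma_p\leq2$ we get
\begin{equation}\label{2.6}
\bigl|\pa|\varphi|^2-J\bigr|\leq2g|\varphi|,\qquad|\pb J-W|\leq2g\sqrt W.
\end{equation}
The numbers $s_p=\frac{m+p}{2m+1}$ satisfy $\gamma_ps_p=\nu_p$ and
$\gamma_p(1-s_p)=\nu_{p-1}$. Furthermore
\[
|j_p|\leq s_p\|\varphi_p\|\,\|\theta^*\varphi_{p-1}\|
+(1-s_p)\|\varphi_{p-1}\|\,\|\theta\varphi_p\|.
\]
So the Cauchy--Schwarz inequality shows
\begin{equation}\label{2.7}
|J|^2\leq W\sum_{p=-m}^m\nu_p(s_p+1-s_{p+1})\|\varphi_p\|^2
=\Bigl(1-\frac2k\Bigr)W|\varphi|^2.
\end{equation}

(II) The function $y(\sigma)=r/|\sigma-\tau|-1$ is positive and subharmonic on
the punctured disc $\Delta(\tau,r)-\{\tau\}$. Define
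\begin{gather*}
X:=y^kJ+ky^{k-1}|\varphi|^2\,\pa y,\\
x_1:=y^{k/2}\sqrt W,\qquad x_2:=y^{k/2-1}|\pa y|\,|\varphi|,\qquad
x_3:=y^{k/2}g.
\end{gather*}
Differentiate $X$ and use \eqref{2.6}, \eqref{2.7} and $\pa\pb y\geq0$.
The result is
\[
\Re\pb X\geq x_1^2-2k\sqrt{1-\tfrac2k}\;x_1x_2+k(k-1)x_2^2-2x_1x_3-2kx_2x_3.
\]
Now insert
\begin{gather*}
2k\sqrt{1-\tfrac2k}\;x_1x_2\leq\bigl(1-\tfrac1{2k}\bigr)x_1^2
+k^2\bigl(1-\tfrac3{2k}\bigr)x_2^2,\\
2x_1x_3\leq\tfrac1{2k}x_1^2+2kx_3^2,\qquad
2kx_2x_3\leq\tfrac k4x_2^2+4kx_3^2.
\end{gather*}
One obtains
\begin{equation}\label{2.8}
\Re\pb X\geq\tfrac k4\,(x_2^2-24x_3^2).
\end{equation}

(III) We integrate \eqref{2.8} over $\Delta(\tau,r)$ minus small discs around
$\tau$ and around the points of $\Sigma$. The function $X$ vanishes on the
outer circle and is bounded near $\tau$. By lemma \ref{t2.2} it is
$O(|\sigma-u|^{-1/2})$ near any other point $u\in\Sigma$. So all boundary terms
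tend to $0$, and $\int x_2^2\leq24\int x_3^2$. On $\Delta(\tau,r/2)$ we have
$y\geq1$ and $|\pa y|\geq2/r$. This gives \eqref{2.5}.
\hfill$\qed$

\bigskip
From now on we use the unit of length
\[
\ell:=4m+3\geq7.
\]
For a section $\varphi$ of $V$ on $\Delta(\tau,\ell)-\Sigma$ define
\begin{equation}\label{2.9}
N_\tau(\varphi):=\Bigl(\frac1{\pi\ell^2}\int_{\Delta(\tau,\ell)}
|\varphi|^2\Bigr)^{1/2}.
\end{equation}

\begin{corollary}\label{t2.4}
Suppose $\ov{\Delta(\tau,22\ell)}\subset\Delta$. Let $v$ be a single valued flat
section of $V$, defined outside of $\Sigma$ in a neighborhood of this closed disc.
Then for $|\sigma-\tau|\leq10\ell$
\begin{equation}\label{2.10}
N_\sigma(v)\leq\Lambda\,N_\tau(v),\qquad\text{where }\Lambda^2:=300\cdot63^\ell,
\end{equation}
and $|v(\sigma)|\leq N_\sigma(v)$ if $\sigma\notin\Sigma$.
\end{corollary}

{\it Proof.}
Choose a smooth function $\chi$ which is $0$ on $\Delta(\tau,\ell/2)$ and $1$
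outside of $\Delta(\tau,\ell)$, with gradient of length $\leq3/\ell$.
Then $\|\nabla(\chi v)\|^2\leq\frac92\ell^{-2}4^m|v|^2$.
Proposition \ref{t2.3} for $\chi v$ and $r=22\ell$ gives
\[
\int_{\Delta(\tau,11\ell)}|v|^2\leq
\bigl(1+27\cdot22^2\cdot4^m\cdot44^{\ell-1}\bigr)\int_{\Delta(\tau,\ell)}|v|^2.
\]
The factor is at most $\Lambda^2$, because $4^m\leq2^{\ell/2}$. This shows
\eqref{2.10}. By \eqref{2.6}, $\pa\pb|v|^2=W\geq0$. The function $|v|^2$ is
bounded, so it extends subharmonically over $\Sigma$. The last claim is the mean
value inequality.
\hfill$\qed$

\section{The Klein--Gordon equation on flat bundles}\label{s3}

\noindent
This chapter proves a vanishing theorem. Section \ref{s3.2} associates to a
solution $\psi$ of the Klein--Gordon equation a section $\xi$ which obeys a maximum
principle. Section \ref{s3.3} estimates $\psi$ by $\xi$, and section \ref{s3.4}
combines this with the decay of $\psi$.

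A {\it solution} in a flat bundle $\LL$ on an open subset of $\C$ is a
$C^\infty$-section $\psi$ with
\begin{equation}\label{3.1}
\nabla'\nabla''\psi=\psi.
\end{equation}
Solutions are real analytic. A solution on the complement of a finite set
$\Sigma_0$ is called {\it bounded} if its coefficients in flat frames are bounded in
small sectors at the points of $\Sigma_0\cup\{\infty\}$.

\begin{theorem}\label{t3.1}
Let $V$ be a nodal variation of weight $2m$ on $\Delta(0,\eta)-\Sigma$.
Let $\Sigma_0\subset\Sigma\cap\{\tau\mid|\tau|\leq\eta_0\}$, where $\eta_0\geq0$ and
\[
\eta-\eta_0\geq60(4m+3).
\]
Let $\LL$ be a flat bundle on $\C-\Sigma_0$ and $\iota:\LL\to V$ a flat bundle map
over $\Delta(0,\eta)-\Sigma$. Then every bounded solution $\psi$ in $\LL$
satisfies $\iota\psi=0$.
\end{theorem}

These data are fixed in the whole chapter. We omit $\iota$ whenever a norm or a
projection $\Pi_p$ is applied to a section of $\LL$. We put
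\[
\eta_1:=\eta_0+35\ell,\qquad\eta_2:=\eta_0+45\ell.
\]

\subsection{Bessel expansions}\label{s3.1}

Define $\psi^j:=(\nabla'')^j\psi$ and $\psi^{-j}:=(\nabla')^j\psi$ for $j\geq0$.
These are solutions, and
\begin{equation}\label{3.2}
\nabla''\psi^j=\psi^{j+1},\qquad\nabla'\psi^j=\psi^{j-1}\qquad\text{for }j\in\Z.
\end{equation}
For $k\in\Z$ and $a\in\C$ let
\[
c_k(a):=\sum_{i,j\geq0,\ j-i=k}\frac{a^i\,\ov a^j}{i!\,j!}.
\]
Then $\pa c_k=c_{k+1}$, $\pb c_k=c_{k-1}$ and
$c_k(re^{i\vartheta})=e^{-ik\vartheta}I_{|k|}(2r)$, where $I_k$ is the modified
Bessel function. The power series show
\begin{gather}
|c_k(a)|\leq(|a|/r)^{|k|}e^{2r}\quad\text{for }|a|\leq r,\label{3.3}\\
I_k(2\ell)\geq1\quad\text{for }0\leq k\leq\ell,\qquad
I_0(2r)\geq\cosh(\sqrt2\,r).\label{3.4}
\end{gather}
On a disc around $\sigma$ which does not meet $\Sigma_0$ we identify the fibers
of $\LL$ by parallel transport. Separation of variables gives there
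\begin{gather}
\psi^i(\tau)=\sum_{j\in\Z}c_{j-i}(\tau-\sigma)\,\psi^j(\sigma),\label{3.5}\\
I_{|k|}(2r)\,\psi^k(\sigma)=\frac1{2\pi}\int_0^{2\pi}
e^{ik\vartheta}\,\psi(\sigma+re^{i\vartheta})\,\ddd\vartheta.\label{3.6}
\end{gather}
By \eqref{3.6} the series \eqref{3.5} and its derivatives converge absolutely and
locally uniformly in $(\sigma,\tau)$. Formula \eqref{3.6} also shows that each
$\psi^j$ is bounded at $\infty$.

\subsection{A subharmonic function}\label{s3.2}

Define a section of $V$ and a function on $\Delta-\Sigma$ by
\begin{align}
\xi&:=\sum_{p=-m}^m\Pi_p\psi^p,\label{3.7}\\
e(\xi)&:=\|D'\xi\|^2+\|D''\xi\|^2+\|(1-\theta)\xi\|^2+\|(1-\theta^*)\xi\|^2.
\nonumber
\end{align}

\begin{lemma}\label{t3.2}
The function $\|\xi\|^2$ satisfies $\pa\pb\|\xi\|^2=e(\xi)$ on $\Delta-\Sigma$
and extends to a subharmonic function on $\Delta$. If
$\ov{\Delta(\tau,2r)}\subset\Delta$, then
\begin{equation}\label{3.8}
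\int_{\Delta(\tau,r)}e(\xi)\leq3\sup_{\Delta(\tau,2r)}\|\xi\|^2.
\end{equation}
\end{lemma}

{\it Proof.}
Put $\xi^\pm=\sum_p\Pi_p\psi^{p\pm1}$. The Hodge components of \eqref{3.2} are
\begin{alignat*}{2}
D'\xi&=(1-\theta)\xi^-,&\qquad D''\xi^-&=(1-\theta^*)\xi,\\
D''\xi&=(1-\theta^*)\xi^+,&\qquad D'\xi^+&=(1-\theta)\xi.
\end{alignat*}
With \eqref{2.2} they give $D''D'\xi=(1-\theta)(1-\theta^*)\xi$ and
$D'D''\xi=(1-\theta^*)(1-\theta)\xi$. This shows $\pa\pb\|\xi\|^2=e(\xi)$.

Next we show that $\xi$ is bounded near each $u\in\Sigma$. For
$u\notin\Sigma_0$ this follows from lemma \ref{t2.2}, because the $\psi^j$ are
smooth sections of $\LL$ at $u$. For $u\in\Sigma_0$ write
$\iota\psi=\phi\,\delta+\psi_+$ with $S(\delta,\psi_+)=0$.
The part $\psi_+$ is a bounded solution in a trivial flat bundle on a punctured
disc. So it is smooth at $u$. The coefficient $\phi$ is a bounded odd function of
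$s=\sqrt{\tau-u}$ with $\pa_s\pa_{\ov s}\phi=4|s|^2\phi$. So it is smooth in $s$
and vanishes at $s=0$. Therefore $\pa^k\phi$ and $\pb{}^k\phi$ are
$O(|\tau-u|^{1/2-k})$. By \eqref{2.4} each term in \eqref{3.7} is bounded.

Thus $\|\xi\|^2$ extends subharmonically. Jensen's formula for the radii $r$ and
$2r$ gives \eqref{3.8}, with the constant $\pi/(2\log2)<3$.
\hfill$\qed$

\bigskip
By the maximum principle, the number
\begin{equation}\label{3.9}
\Xi:=\sup\{\|\xi(\tau)\|\mid|\tau|=\eta_2,\ \tau\notin\Sigma\}<\infty
\end{equation}
bounds $\|\xi\|$ on $\Delta(0,\eta_2)$.

\subsection{Recovering the solution}\label{s3.3}

A vector in $\LL_\tau$ extends to a flat section on any disc around $\tau$ in
$\C-\Sigma_0$. In this way $N_\tau$ becomes a seminorm on $\LL_\tau$ if
$\Delta(\tau,\ell)\subset\Delta-\Sigma_0$.

\begin{proposition}\label{t3.3}
For $\eta_1-10\ell\leq|\tau_0|\leq\eta_1$ and $|i|\leq m$,
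\begin{equation}\label{3.10}
N_{\tau_0}(\psi^i(\tau_0))\leq20\,e^{8\ell}\,\Xi.
\end{equation}
\end{proposition}

{\it Proof.}
We cut the expansion \eqref{3.5} into two parts, each of which is flat in
$\sigma$ up to an error controlled by $e(\xi)$.

(I) Define sections of $V$ by
\[
\alpha^j:=\sum_{p\leq j}\Pi_p\psi^j,\qquad\beta^j:=\sum_{p>j}\Pi_p\psi^j.
\]
Then $\alpha^j=0$ for $j<-m$ and $\beta^j=0$ for $j\geq m$. From \eqref{2.1} and
\eqref{3.2} one reads off
\begin{equation}\label{3.11}
\nabla'\alpha^j=\alpha^{j-1}+\Pi_jD'\xi,\qquad
\nabla''\alpha^j=\alpha^{j+1}-\Pi_{j+1}(1-\theta^*)\xi.
\end{equation}
The disc $\Delta(\tau_0,25\ell)$ lies in $\Delta-\Sigma_0$. For $i\in\Z$,
$\sigma\in\Delta(\tau_0,6\ell)-\Sigma$ and $\tau\in\Delta(\tau_0,2\ell)$ define
vectors in the fiber of $V$ at $\sigma$ by
\[
A^i(\sigma,\tau):=\sum_jc_{j-i}(\tau-\sigma)\alpha^j(\sigma),\qquad
B^i(\sigma,\tau):=\sum_jc_{j-i}(\tau-\sigma)\beta^j(\sigma).
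\]
Up to finitely many terms these are the images under $\iota$ of the two halves of
\eqref{3.5}. So they converge, they can be differentiated termwise, and they are
bounded near $\Sigma$. The sum $A^i(\cdot,\tau)+B^i(\cdot,\tau)$ is the image of
the flat section through $\psi^i(\tau)$. With respect to $\tau$ we have
\begin{equation}\label{3.12}
\pa_\tau A^i=A^{i-1},\qquad\pa_{\ov\tau}A^i=A^{i+1},
\end{equation}
and the same for $B^i$. With respect to $\sigma$ the sums telescope by
\eqref{3.11}, and
\begin{equation}\label{3.13}
\begin{split}
\nabla'A^i=-\nabla'B^i&=\sum_{j=-m}^mc_{j-i}(\tau-\sigma)\,\Pi_jD'\xi,\\
\nabla''A^i=-\nabla''B^i&=-\sum_{j=-m-1}^{m-1}c_{j-i}(\tau-\sigma)\,
\Pi_{j+1}(1-\theta^*)\xi.
\end{split}
\end{equation}

(II) Put $L=3m+3$ and $r=4\ell$. Fix $\tau$ with $|\tau-\tau_0|=\ell$, and let
$\varphi$ be one of the sections $A^{-L}(\cdot,\tau)$ and $B^L(\cdot,\tau)$.
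In the series for $\varphi$ and in the sums \eqref{3.13} for $\nabla\varphi$, only
coefficients $c_k$ with $|k|\geq2m+2$ occur. Therefore $\varphi$ satisfies the
hypothesis of proposition \ref{t2.3}. The terms of each sum in \eqref{3.13} are
orthogonal to one another. So \eqref{3.3} gives on $\Delta(\tau,r)$
\[
\|\nabla\varphi\|^2\leq\Bigl(\frac{|\sigma-\tau|}r\Bigr)^{4m+2}e^{4r}\,e(\xi).
\]
We have $\Delta(\tau_0,\ell)\subset\Delta(\tau,r/2)$ and
$\Delta(\tau,2r)\subset\Delta(0,\eta_2)$. Now \eqref{2.5} and \eqref{3.8} show
\begin{equation}\label{3.14}
N_{\tau_0}(\varphi)^2\leq\frac{18r^2e^{4r}}{\pi\ell^2}\,\Xi^2
\leq100\,e^{16\ell}\,\Xi^2.
\end{equation}

(III) By \eqref{3.12}, for fixed $\sigma$ the vector valued function
$A^{-L}(\sigma,\cdot)$ solves \eqref{3.1}. Apply \eqref{3.6} to it, with center
$\tau_0$, radius $\ell$ and $k=L+i$. For $|i|\leq m$ we have $0\leq k\leq\ell$.
So \eqref{3.4}, \eqref{3.14} and Minkowski's inequality give
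$N_{\tau_0}(A^i(\cdot,\tau_0))\leq10e^{8\ell}\Xi$. The same argument with $B^L$
and $k=i-L$ gives the same bound for $B^i(\cdot,\tau_0)$. Their sum is
\eqref{3.10}.
\hfill$\qed$

\subsection{Proof of the vanishing theorem}\label{s3.4}

Let $\varpi(\tau)$ be the point of $\ov{\Delta(0,\eta_1)}$ nearest to $\tau$.
The map $\varpi$ does not increase distances. Fix $i$ with $|i|\leq m$.
For $|\tau|\geq\eta_1-10\ell$ transport $\psi^i(\tau)$ radially to
$\varpi(\tau)$ and put
\[
a(\tau):=N_{\varpi(\tau)}(\psi^i(\tau)).
\]
The function $a$ is bounded, because $\psi^i$ is bounded at $\infty$.

Let $|\tau|\geq\eta_1$ and $|\tau'-\tau|=10\ell$. The points $\tau$, $\tau'$,
$\varpi(\tau)$, $\varpi(\tau')$ lie in a half plane which does not meet
$\Sigma_0$. So the parallel transports between them are compatible.
Corollary \ref{t2.4} gives $N_{\varpi(\tau)}\leq\Lambda N_{\varpi(\tau')}$.
Formula \eqref{3.6} for the solution $\psi^i$ and $k=0$ now shows
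\[
a(\tau)\leq q\sup_{|\tau'-\tau|=10\ell}a(\tau'),\qquad
q:=\frac\Lambda{I_0(20\ell)}\leq2\Lambda e^{-14\ell}<1.
\]
As $a$ is bounded, this and proposition \ref{t3.3} imply
\[
\sup_{|\tau|\geq\eta_1}a\leq q\sup_{\eta_1-10\ell\leq|\tau|\leq\eta_1}a
\leq20\,q\,e^{8\ell}\,\Xi.
\]
Let $|\tau|=\eta_2$ and $\tau\notin\Sigma$. Corollary \ref{t2.4} gives
$|\psi^i(\tau)|\leq\Lambda a(\tau)$. By \eqref{2.3} and \eqref{3.7},
$\|\xi\|\leq2^m\max_{|i|\leq m}|\psi^i|$. Therefore
\[
\Xi\leq40\cdot2^m\Lambda^2e^{-6\ell}\,\Xi
\leq12000\,e^{-1.6\,\ell}\,\Xi\leq\tfrac15\,\Xi.
\]
Here we used $2^m\leq2^{\ell/4}$, $63\cdot2^{1/4}<e^{4.4}$ and $\ell\geq7$.
So $\Xi=0$. By proposition \ref{t3.3}, $\iota\psi$ vanishes on an annulus.
It is real analytic, so it vanishes on $\Delta-\Sigma$. Theorem \ref{t3.1} is
proved.
\hfill$\qed$

\section{Families of $E$-orbits of $(TERP)$-structures}\label{s4}

\noindent
This chapter studies the function $b$ for an arbitrary $(TERP(w))$-structure of
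rank $\mu$ on a ball $M$. Section \ref{s4.1} gives a criterion for a limit of pure
and polarized structures to be pure and polarized. Section \ref{s4.2} applies it.

We pull the structure back by $(z,t,\rho)\mapsto(e^{-\rho}z,t)$. The result is a
$(TERP(w))$-structure $(H,\nabla,H_\R,P)$ on $M\times\C$ with Higgs field
$C_{\pa/\pa\rho}=-\UU$. The eigenvalues of $\UU$ at $(t,\rho)$ are $e^\rho$ times
those at $(t,0)$. The antilinear involution of $\hat H$ from
\cite[lemma 2.14 (d)]{He} is denoted by $\tau_H$.

Let $\Omega\subset M\times\C$ be the open set where the structure is pure and
polarized. Purity does not depend on $\Im\rho$ \cite[lemma 7.22]{He}, and the
signature of $h$ is locally constant. So $\Omega$ is invariant under imaginary
translations of $\rho$. Define $b:M\to[-\infty,\infty]$ as in \eqref{1.2}.

\subsection{A plurisubharmonic function}\label{s4.1}

Choose a basis $v_1,\dots,v_\mu$ of the manyvalued flat sections of $H$ on
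$\C^*\times M\times\C$. For $x\in\Omega$ all fibers $H_{(z,x)}$ are identified with
the space of global sections of $\hat H$ and carry the metric $h$. Define
\[
\Theta(x):=\max_{0\leq\vartheta\leq2\pi}\ \sum_{j=1}^\mu
\|v_j(e^{i\vartheta},x)\|_h^2.
\]

\begin{lemma}\label{t4.1}
(a) $\Theta$ is continuous and plurisubharmonic on $\Omega$.

(b) If a sequence $x_k\in\Omega$ converges to $x\in M\times\C$ and
$\Theta(x_k)$ is bounded, then $x\in\Omega$.
\end{lemma}

{\it Proof.}
(a) Fix $z$ with $|z|=1$ and restrict to a complex line in $M\times\C$. By
\cite[theorem 2.19]{He} the flat connection has the form \eqref{2.1} with
$\theta=C/z$, and \eqref{2.2} holds. So a flat section $v$ satisfies
$\pa\pb\|v\|^2=2\|\theta v\|^2+2\|\theta^*v\|^2\geq0$.

(b) At $x_k$ choose an orthonormal basis $e_1,\dots,e_\mu$ of $\tau_H$-invariant
global sections of $\hat H$. Then
\begin{equation}\label{4.1}
\tau_He_i=e_i,\qquad z^{-w}P(e_i(z),e_j(-z))=\delta_{ij}.
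\end{equation}
For $|z|=1$ we get $|P(e_i(z),v_j(-z))|^2\leq\Theta(x_k)$. As $P$ is flat and
nondegenerate, the coefficients of the $e_i$ in a holomorphic frame of $H$ near
$\{|z|\leq1\}\times\{x\}$ are bounded on $|z|=1$, uniformly in $k$.
By the maximum principle they are bounded on $|z|\leq1$. By $\tau_H$-invariance
the same holds on $|z|\geq1$ for the image of this frame under $\tau_H$.
By Montel's theorem a subsequence converges to global sections of $\hat H$ at $x$
which satisfy \eqref{4.1}. The pairing $z^{-w}P$ is holomorphic on $\P^1$. So these
sections are linearly independent at every point of $\P^1$, and they are
orthonormal for $h$.
\hfill$\qed$

\subsection{The function $b$}\label{s4.2}

We need Simpson's estimate for the Higgs field of a harmonic bundle, which
follows from Ahlfors' lemma (\cite[ch.~2]{Si1}, \cite[Lemma 2.7]{Si2}).
Here it says the following. If $\{t\}\times\Delta(\rho,r)\subset\Omega$ and the
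eigenvalues of $\UU$ have absolute value $\leq\lambda$ there, then
\begin{equation}\label{4.2}
\|\UU(t,\rho)\|_h\leq c_\mu\,(\lambda+1/r),
\end{equation}
with a constant $c_\mu$ which depends only on the rank.

\begin{proposition}\label{t4.2}
(a) If $b(t)<\infty$ for all $t$, then $b$ is lower semicontinuous.

(b) If $b$ is locally bounded from above, then $b$ is continuous and
plurisubharmonic, and $\Omega_+:=\{(t,\rho)\mid\Re\rho>b(t)\}$ is pseudoconvex
and a connected component of the set where $H$ is pure.
\end{proposition}

{\it Proof.}
(a) Suppose $t_k\to t$ and $b(t_k)\leq\beta$. Let $\rho_0>\beta$. Choose
$\rho_1>\rho_0$ with $(t,\rho_1)\in\Omega$. Then $\Theta(t_k,\rho_1)$ is bounded.
By \eqref{4.2}, $\|\UU\|$ is bounded on $\{t_k\}\times[\rho_0,\rho_1]$, uniformly
in $k$. Along such a segment a flat section at $|z|=1$ satisfies
$Dv/\ddd\rho=(z^{-1}\UU+z\,\UU^*)v$. So $\Theta(t_k,\rho_0)$ is bounded, and
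$(t,\rho_0)\in\Omega$ by lemma \ref{t4.1} (b). Thus $b(t)\leq\beta$.

(b) Let $\beta>b(t)$, and let $\beta_1>\beta$ be an upper bound for $b$ near $t$.
The compact segment $\{t\}\times[\beta,\beta_1]$ lies in the open set $\Omega$.
So $b\leq\beta$ near $t$. Together with (a) this shows that $b$ is continuous.

Therefore $\Omega_+$ is open and connected. Suppose that $H$ were pure at a point
with $\Re\rho=b(t)$. By continuity of the signature this point would lie in
$\Omega$, in contradiction to the definition of $b(t)$. So $\Omega_+$ is a
component of the pure locus.

By lemma \ref{t4.1}, the sum of $\Theta$ and a plurisubharmonic exhaustion function
of $M\times\C$ is a plurisubharmonic exhaustion function of $\Omega_+$.
So $\Omega_+$ is pseudoconvex. The distance to its boundary in the
$\rho$-direction is $\Re\rho-b(t)$. Hence $-\log(\Re\rho-b(t))$ is
plurisubharmonic. Locally $b$ is the decreasing limit for $s\to\infty$ of the
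plurisubharmonic functions $-s\log(1-b/s)$.
\hfill$\qed$

\section{The case of hypersurface singularities}\label{s5}

\noindent
We return to a good representative $F$. Sections \ref{s5.1} and \ref{s5.2}
construct the data of theorem \ref{t3.1} for generic $t$. Theorems \ref{t1.3} (a)
and \ref{t1.5} are proved in section \ref{s5.3}, and theorem \ref{t1.3} (b) in
section \ref{s5.4}.

Call $t\in M$ {\it generic} if $F_t$ has $\mu$ different critical values
$u_1,\dots,u_\mu$ and no three of them lie on a real line. The critical values are
local coordinates on a dense open subset of $M$. So the generic points are dense.
In the first two sections a generic $t$ is fixed, and
$\Sigma_0:=\{u_1,\dots,u_\mu\}$. The critical points $p_1,\dots,p_\mu$ of $F_t$ are
nondegenerate.

\subsection{A projective family}\label{s5.1}

\begin{lemma}\label{t5.1}
There are a polynomial $G$ of even degree and an open $C^\infty$-embedding
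$\epsilon:\XX_t\to\C^{n+1}$, holomorphic near the $p_i$, with
$G\circ\epsilon=F_t$ and with the following properties. The leading form of $G$
defines a smooth hypersurface in $\P^n$. All critical points of $G$ are
nondegenerate, and their critical values are pairwise different.
\end{lemma}

{\it Proof.}
Take a Taylor polynomial of $F_t$ of high order and correct it by a small
interpolation polynomial. This gives a polynomial $G_0$ with the same $1$-jets as
$F_t$ at the $p_i$ which is as close to $F_t$ as we like near
$\ov B_\varepsilon$.

Consider the polynomials of degree $\leq k$ whose $1$-jets at the $p_i$ vanish.
For large even $k$ they realize all $2$-jets at any two other points of
$\C^{n+1}$ simultaneously, and all leading forms of degree $k$. By a dimension
count, the sum $G$ of $G_0$ and a small generic polynomial of this kind has the
last two properties.

Put $G_s=F_t+s(G-F_t)$ for $s\in[0,1]$. If $G$ is close enough to $F_t$, then the
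fibers of $G_s$ over $\ov\Delta$ are transversal to $\pa B_\varepsilon$, and their
only singularities in $\ov B_\varepsilon$ are nondegenerate critical points at the
$p_i$. So near $\ov B_\varepsilon\cap G_s^{-1}(\ov\Delta)$ there are vector
fields $X_s$ tangent to $\pa B_\varepsilon$ with $\ddd G_s(X_s)=F_t-G$. Near $p_i$
they can be chosen holomorphic and vanishing at $p_i$, because $F_t-G$ vanishes
there to second order. Their flow gives $\epsilon$.
\hfill$\qed$

\bigskip
Let $2m$ be the even one of the numbers $n$ and $n+1$. We define families of
manifolds $Y_\tau$ and $Z_\tau$ of dimension $2m$.

If $n$ is even, $Y_\tau$ is the fiber $F_t^{-1}(\tau)\subset\XX_t$, and $Z_\tau$ is
the closure of $G^{-1}(\tau)$ in $\P^{n+1}$.

If $n$ is odd, $Y_\tau=\{(x,y)\in\XX_t\times\C\mid F_t(x)+y^2=\tau\}$ is the fiber
of the suspension, and $Z_\tau$ is the double cover of $\P^{n+1}$ branched along the
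closure of $G^{-1}(\tau)$.

Let $\Sigma\supset\Sigma_0$ be the set of critical values of $G$ in $\Delta$.
The variety $Z_\tau$ is smooth for $\tau\in\Delta-\Sigma$ and has one node for
$\tau\in\Sigma$. In even dimension a vanishing cycle has selfintersection
$\pm2$, and its Picard--Lefschetz transformation is a reflection
\cite[ch.~2]{AGV}. So the primitive cohomology spaces $H^{2m}_{prim}(Z_\tau,\C)$
form a nodal variation $V$ of weight $2m$.

The spaces $H_{2m}(Y_\tau,\C)$ form a flat bundle on $\Delta-\Sigma_0$. Let $\LL$ be
its extension to a flat bundle on $\C-\Sigma_0$. The embedding $\epsilon$ and
Poincar\'e duality give a flat map $\iota:\LL\to V$ over $\Delta-\Sigma$, because
cycles in the affine part of $Z_\tau$ are primitive. It maps the vanishing cycle at
$u_i$ to a vanishing cycle of the family $Z_\tau$, so not to $0$.

\subsection{The semisimple case}\label{s5.2}

\begin{proposition}\label{t5.2}
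If $t$ is generic and $\TERP(F_t)$ is not pure, then there is a bounded solution
$\psi$ in $\LL$ with $\iota\psi\neq0$.
\end{proposition}

{\it Proof.}
{\bf Step 1: A section of the dual bundle.}
The rays $\R_{>0}(u_j-u_i)$ and the four half axes cut $\C^*$ into sectors.
For $z$ in an open sector let $\Gamma_i(z)$ be the Lefschetz thimble over the half
line $u_i+\R_{\geq0}z$. These thimbles form a flat basis of the dual bundle
$H^\vee$ on the sector, and we continue it to the closed sector.

Let $\omega_1,\dots,\omega_\mu$ be a basis at $z=0$ of the sections of $H$, given
by the Laplace integrals \cite[(8.19)]{He}. By stationary phase the matrix
\begin{equation}\label{5.1}
\bigl(z^{-w/2}e^{u_i/z}\,\omega_k(\Gamma_i(z))\bigr)_{k,i}
\end{equation}
has in each closed sector a limit for $z\to0$. Up to nonzero factors in the
columns, the limit consists of the values of the corresponding $(n+1)$-forms at the
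points $p_i$. It is invertible by \cite[(8.20)]{He}.

The sections $\tau_H\omega_k$ form a basis of $\hat H$ at $\infty$. The thimbles
are real, so
\[
(\tau_H\omega_k)(\Gamma_i(z))=z^w\,\ov{\omega_k(\Gamma_i(1/\ov z))}.
\]
Therefore also the matrix
\begin{equation}\label{5.2}
\bigl(z^{-w/2}e^{z\ov{u_i}}\,(\tau_H\omega_k)(\Gamma_i(z))\bigr)_{k,i}
\end{equation}
has an invertible limit, for $z\to\infty$.

The bundle $\hat H$ has degree $0$ \cite[Lemma 3.3]{HS} and is not trivial.
So its dual has a summand $\OO_{\P^1}(k)$ with $k\geq1$. Hence the dual has a global
section $\gamma$ with $\gamma(0)\neq0$ and $\gamma(\infty)=0$. Write in each sector
\begin{equation}\label{5.3}
z^{(w+1)/2}\gamma(z)=\sum_ia_i(z)\Gamma_i(z),\qquad
a_i(z)=z^{1/2}e^{u_i/z+z\ov{u_i}}\,b_i(z).
\end{equation}
By \eqref{5.1} and \eqref{5.2} the $b_i$ have limits $b_i(0)$, which are not all
$0$, and $b_i(z)=O(1/z)$ for $z\to\infty$. In particular, in each closed sector
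\begin{equation}\label{5.4}
|z^{1/2}b_i(z)|\leq const\cdot\min(|z|,|z|^{-1})^{1/2}.
\end{equation}

If $n$ is even, the left hand side of \eqref{5.3} is single valued. If $n$ is odd,
we replace from now on $\Gamma_i(z)$ by the thimble
$\Gamma_i(z)\times z^{1/2}\R$ of the suspension \cite[ch.~2]{AGV}, with the same
branch of $z^{1/2}$ as in \eqref{5.3}. In both cases $\sum_ia_i(z)\Gamma_i(z)$ is
then a single valued holomorphic section on $\C^*$ of the bundle of thimbles of the
family $Y_\tau$.

\medskip
{\bf Step 2: Definition of $\psi$.}
Let $\tau\in\C$ be such that each $\tau-u_i$ lies in an open sector. This excludes
finitely many lines. Let $\delta_i(\tau)\in\LL_\tau$ be the cycle which vanishes
along the segment $[u_i,\tau]$, oriented by $\Gamma_i(\tau-u_i)$. Define
\begin{equation}\label{5.5}
\psi(\tau):=\sum_i\phi_i(\tau)\delta_i(\tau),\qquad
\phi_i(\tau):=\int_{\R_{>0}(\tau-u_i)}a_i(z)\,e^{-\tau/z-z\ov\tau}\,\frac{\ddd z}z.
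\end{equation}
The products $\phi_i\delta_i$ do not depend on the orientations. The integrand has
absolute value
\[
|z^{1/2}b_i(z)|\exp\bigl(-|\tau-u_i|(|z|+|z|^{-1})\bigr).
\]
By \eqref{5.4} the $\phi_i$ are bounded. In a flat frame on a sector at a point of
$\Sigma_0\cup\{\infty\}$ the $\delta_i(\tau)$ take only finitely many values.
So $\psi$ is bounded.

By Cauchy's theorem the ray of integration can be moved within its closed sector,
through any angle $<\pi/2$. So locally in $\tau$ it can be kept fixed, and
$\pa\pb\phi_i=\phi_i$.

\medskip
{\bf Step 3: $\psi$ extends over the lines.}
When $z$ crosses a ray $\R_{>0}(u_j-u_i)$, the thimbles on the two sides are
related by
\begin{equation}\label{5.6}
\Gamma_i^+=\Gamma_i^-+s\,\Gamma_j^-,\qquad\Gamma_j^+=\Gamma_j^-,
\end{equation}
for some $s\in\Z$. Different pairs $(i,j)$ with the same ray are disjoint, because
$t$ is generic. There are no other jumps. By step 1 the analytic continuations of
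the coefficients satisfy
\begin{equation}\label{5.7}
a_i^+=a_i^-,\qquad a_j^+=a_j^--s\,a_i^-.
\end{equation}
So the only jumps of the terms in \eqref{5.5} occur on the half lines
$u_j+\R_{>0}(u_j-u_i)$. There $\phi_j$ and $\delta_i$ jump. Taking boundaries in
\eqref{5.6} gives $\delta_i^+=\delta_i^-+s\,\delta_j^-$ and
$\delta_j^+=\delta_j^-$.

For $\tau$ close to a point of this half line, on the side $\pm$, we move the rays of
integration of $\phi_i$ and $\phi_j$ to $\R_{>0}(u_j-u_i)$. Then
\[
\phi_i\delta_i+\phi_j\delta_j=\int_{\R_{>0}(u_j-u_i)}
(a_i^\pm\delta_i^\pm+a_j^\pm\delta_j^\pm)\,e^{-\tau/z-z\ov\tau}\,\frac{\ddd z}z.
\]
By \eqref{5.7} the bracket is the same for both signs. So $\psi$ extends to a
solution on $\C-\Sigma_0$.

\medskip
{\bf Step 4: $\iota\psi\neq0$.}
Choose a sector and an index $i$ with $b_i(0)\neq0$. Let $\tau-u_i$ tend to $0$ along
a ray in this sector. The substitution $z=(\tau-u_i)/x$ and dominated convergence
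give
\[
\pa\phi_i(\tau)=-(\tau-u_i)^{-1/2}\bigl(\sqrt\pi\,b_i(0)+o(1)\bigr).
\]
The $\pa\phi_j$ with $j\neq i$ stay bounded, and $\iota\delta_i\neq0$.
So $\nabla'\iota\psi$ is not identically $0$.
\hfill$\qed$

\subsection{The general case}\label{s5.3}

{\it Proof of theorem \ref{t1.3} (a).}
Let $t$ be generic, and suppose $d(t)\geq120n+300$. Because of $2m\leq n+1$ we have
$d(t)\geq60(4m+3)$. So theorem \ref{t3.1} applies to the data of section
\ref{s5.1}, with $\eta_0=\max_i|u_i|$. By proposition \ref{t5.2},
$\TERP(F_t)$ is pure.

The same argument applies to $rF_t:\XX_t\to r\Delta$. So $\TERP(rF_t)$ is pure for
all $r$ with $|r|\,d(t)\geq120n+300$. This set of $r$ is connected, and for large
$|r|$ the form $h$ is positive definite by theorem \ref{t1.2}. Hence
\begin{equation}\label{5.8}
b(t)\leq\log\frac{120n+300}{d(t)}
\end{equation}
for generic $t$. By theorem \ref{t1.2} and proposition \ref{t4.2} (a) the function
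$b$ is lower semicontinuous. As $d$ is continuous and the generic points are dense,
\eqref{5.8} holds for all $t\in M$.
\hfill$\qed$

\bigskip
{\it Proof of theorem \ref{t1.5}.}
Parts (a) and (b) follow from \eqref{5.8} and proposition \ref{t4.2} (b).

For (c) it is sufficient to exclude $b\equiv-\infty$. Suppose that this holds.
For $t$ in the $\mu$-constant stratum $\UU$ is nilpotent, and \eqref{4.2} with
$r\to\infty$ gives $\UU=0$. So all these germs $F_t$ lie in their Jacobi ideals.
By \cite{SK1}, $f$ is quasihomogeneous in suitable coordinates, say of degree $1$.

If the Hessian $\operatorname{hess}(f)$ had weighted degree $>1$, then
$f+s\cdot\operatorname{hess}(f)$ would be a $\mu$-constant family. By Euler's
relation its members with $s\neq0$ would not lie in their Jacobi ideals. By
versality this is impossible. So the degree is $\leq1$. By K.~Saito's
classification \cite{SK2} this means that $f$ is simple or simple elliptic.
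\hfill$\qed$

\subsection{Examples}\label{s5.4}

The following singularities prove theorem \ref{t1.3} (b). Purity fails for them in
the same way as for the exceptional unimodal singularities in \cite[8.3]{He}.
Let $w=n+1\geq9$ and
\[
f_\lambda=x_0^3+\dots+x_n^3+\lambda\,x_0\cdots x_n,\qquad
\lambda_0:=\Bigl(\frac{\Gamma(1/3)}{\Gamma(2/3)}\Bigr)^w<2^w,
\qquad f:=f_{\lambda_0}.
\]

\begin{lemma}\label{t5.3}
$\TERP(f)$ is not pure.
\end{lemma}

{\it Proof.}
The family $f_\lambda$, $\lambda\in\C$, is $\mu$-constant. So its flat bundles on
$\C^*$ can be identified. Write $\kappa=x_0\cdots x_n$. Let $s_\lambda(\kappa^k)$ be
the section of $\TERP(f_\lambda)$ given by the form
$\kappa^k\ddd x_0\wedge\dots\wedge\ddd x_n$.

For $\lambda=0$ the oscillating integrals are products of integrals in one
variable. With $\zeta=e^{2\pi i/3}$, the integral of $x^ke^{-x^3/z}\ddd x$ over the
difference of the rays $\zeta^jz^{1/3}\R_{>0}$ and $z^{1/3}\R_{>0}$ is
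\[
\tfrac13\,\Gamma\bigl(\tfrac{k+1}3\bigr)\,z^{(k+1)/3}\,(\zeta^{j(k+1)}-1).
\]
So there is a manyvalued flat section $A$, linearly independent of $\ov A$, such
that
\[
s_0(1)=\bigl(\tfrac13\Gamma(\tfrac13)\bigr)^we_1,\qquad
s_0(\kappa)=\bigl(\tfrac13\Gamma(\tfrac23)\bigr)^we_2,
\]
where $e_1=z^{w/3}A$ and $e_2=z^{2w/3}\ov A=\tau_He_1$. Furthermore
$s_0(\kappa^{3j})\in\C z^{wj}e_1$, $s_0(\kappa^{3j+1})\in\C z^{wj}e_2$ and
$s_0(\kappa^{3j+2})=0$.

By \cite[(8.23)]{He},
$\nabla_{\pa/\pa\lambda}s_\lambda(\kappa^k)=-z^{-1}s_\lambda(\kappa^{k+1})$.
So the expansion of $s_\lambda(\kappa^k)$ into elementary sections is
$\sum_j\frac1{j!}(-\lambda/z)^js_0(\kappa^{k+j})$. For $\lambda=\lambda_0$ we find,
up to nonzero constant factors,
\begin{equation}\label{5.9}
s_\lambda(1)\equiv e_1-z^{-1}e_2,\qquad s_\lambda(\kappa)\equiv e_2
\qquad\bmod\ \C\{z\}z^2e_1+\C\{z\}ze_2.
\end{equation}

The group of diagonal matrices of determinant $1$ whose entries are cube roots of
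unity preserves $f$. So it acts on $\TERP(f)$. The invariant part of the Jacobi
algebra has the basis $1,\kappa$. By Nakayama's lemma $s_\lambda(1)$ and
$s_\lambda(\kappa)$ generate the invariant part of the germ $\OO(H)_0$.

Put $\sigma=e_1-z^{-1}e_2$. The errors in \eqref{5.9} lie in
$z\cdot(\C\{z\}\sigma+\C\{z\}e_2)$. So this invariant part is
$\C\{z\}\sigma+\C\{z\}e_2$, and $\sigma$ is a section of $H$ on $\C$. Now
\[
\tau_H\sigma=e_2-ze_1=-z\sigma
\]
is holomorphic at $\infty$. So $\sigma$ is a nonzero global section of $\hat H$
which vanishes at $\infty$, and $\hat H$ is not trivial.
\hfill$\qed$

\begin{lemma}\label{t5.4}
A polynomial semiuniversal unfolding of $f$ has a good representative with
$\varepsilon=\sqrt w/4$ and $d(0)=\eta=w/100$.
\end{lemma}

{\it Proof.}
Let $\|x\|=s\varepsilon$ with $0<s\leq1$, and let $\kappa=x_0\cdots x_n$ as above.
The inequality of arithmetic and geometric means gives
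\[
|\lambda_0\kappa|\leq2^{-w}s^3,\qquad
\Bigl|\lambda_0\frac{\pa\kappa}{\pa x_i}\Bigr|
\leq2^w\Bigl(\frac{\|x\|^2}{w-1}\Bigr)^{(w-1)/2}\leq7\cdot2^{-w}s^2.
\]
Also $\|\ddd f_0\|\geq3\|x\|^2/\sqrt w=\frac3{16}\sqrt w\,s^2$. Because of
$w\geq9$ we obtain $\|\ddd f\|\geq\frac16\sqrt w\,s^2$. In particular, $0$ is the
only critical point of $f$ in $\ov B_\varepsilon$.

Suppose that the fiber of $f$ through $x$ is not transversal to the sphere through
$x$. Then $(\pa f/\pa x_i)_i$ is a multiple of $\ov x$, and
\[
|3f(x)+(w-3)\lambda_0\kappa|=\Bigl|\sum_ix_i\frac{\pa f}{\pa x_i}\Bigr|
=\|x\|\,\|\ddd f\|\geq\frac{ws^3}{24}.
\]
This implies $|f(x)|\geq\frac13(\frac1{24}-\frac1{512})ws^3>ws^3/80$. So
$f^{-1}(0)$ is transversal to all spheres of radius $\leq\varepsilon$, and the
fibers over $|\tau|\leq w/100$ are transversal to $\pa B_\varepsilon$.
The conditions of definition \ref{t1.1} hold for a sufficiently small ball $M$.
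\hfill$\qed$

\bigskip
Lemma \ref{t5.3} and lemma \ref{t5.4} together give theorem \ref{t1.3} (b).

\end{document}
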